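\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\pl}{\mathbb{P}^1}
\newcommand{\db}{\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\re}{Re}

\title{Symplectic fillings and smoothings of quotient cusp singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a cusp singularity with an antisymplectic involution $\iota$ that is free away from the singular point, and suppose that the quotient cusp $Z=X/\iota$ has reduced fundamental cycle. We prove that every minimal strong symplectic filling of the link of $Z$ is deformation equivalent to the Milnor fibre of a smoothing of $Z$. We also prove that every minimal strong filling of the link of $X$ on which $\iota$ extends to a free symplectic involution is, up to deformation, the Milnor fibre of a $\zz$-equivariant smoothing. In particular, the equivariant smoothability of $X$ is detected by the symplectic topology of its link.
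\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A normal surface singularity $X$ is a cusp if its minimal resolution has a cycle of rational curves as exceptional locus. Let $\iota$ be an involution of $X$ which is free away from the singular point and changes the sign of a nowhere vanishing $2$-form. Then $Z=X/\iota$ is a rational log canonical singularity, called a \emph{quotient cusp}. Both $X$ and $Z$ occur on stable surfaces, so one would like to know whether they can be smoothed and what their smoothings look like. A cusp is smoothable exactly when its dual cycle $D$ is the boundary of a Looijenga pair $(Y,D)$ (\cite{L81}, \cite{GHK15}). The equivariant form of this statement was conjectured by Simonetti, who proved sufficiency. Necessity is due to Park and Shin.

\begin{theo}[\cite{Si22}, \cite{PSa}]\label{known}
The cusp $X$ has a $\zz$-equivariant smoothing, or equivalently $Z$ has a $\mathbb Q$-Gorenstein smoothing, if and only if the reflection of $D$ induced by $\iota$ extends to an involution of a Looijenga pair $(Y,D)$ which is free on $Y\setminus D$.
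\end{theo}

The smoothing components are studied further in \cite{PSa} and \cite{PSb}. This paper is concerned with the converse passage, from topology to smoothings. A Milnor fibre is a Stein filling of the link with its canonical contact structure, and one asks whether every minimal symplectic filling arises in this way. The answer is yes for quotient singularities (\cite{Mc90}, \cite{Li08}, \cite{NP10}, \cite{BO12}, \cite{PPSU18}) and, if the minimal resolution is included, for simple elliptic singularities \cite{OO03}. See \cite{CP23} for further Seifert links. The answer is no for cusps (\cite{BNP}, \cite{KO26}) and for many rational singularities with reduced fundamental cycle \cite{PS23}. The positive results rest on closing up a filling by a concave configuration of curves, which is supplied by a circle action on the link. The link of a quotient cusp is a Sol manifold and has no such action.

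Our main result is the following. Two strong fillings are \emph{deformation equivalent} if, after a diffeomorphism, their symplectic forms are joined by a path of symplectic forms with convex boundary.

\begin{theo}\label{main}
Let $Z$ be a quotient cusp with reduced fundamental cycle. Then every minimal strong symplectic filling of the link of $Z$ is deformation equivalent to the Milnor fibre of a smoothing of $Z$.
\end{theo}

The hypothesis says that neither of the two $\iota$-invariant exceptional curves of $X$ is a $(-2)$-curve. The length of the cycle and the other self-intersections are arbitrary. On the double cover we obtain the next theorem.

\begin{theo}\label{equiv}
Assume that $X/\iota$ has reduced fundamental cycle. Let $V$ be a minimal strong filling of the link of $X$ on which $\iota$ extends to a free symplectic involution. Then $V$ is equivariantly deformation equivalent to the Milnor fibre of a $\zz$-equivariant smoothing of $X$.
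\end{theo}

No assumption is made on the Chern class or the Betti numbers of $V$. Theorem \ref{known} can now be given a symplectic form.

\begin{cor}\label{crit}
If $Z=X/\iota$ has reduced fundamental cycle, then the conditions of Theorem \ref{known} are equivalent to each of the following.
\begin{itemize}
\item[i.] The link of $Z$ has a strong filling with torsion first Chern class.
\item[ii.] The link of $X$ has a strong filling on which $\iota$ extends to a free symplectic involution.
\end{itemize}
\end{cor}

For instance the cusp $(3,10,3,4)$ of \cite[Example 3.5]{Si22} is smoothable, but its involution does not extend freely and symplectically to any strong filling.

We work in the framework of Plamenevskaya and Starkston \cite{PS23}. By a theorem of Wendl a filling is a planar Lefschetz fibration, and so it is described by an arrangement of smooth sections of $\Delta\times\pl\to\Delta$, where $\Delta$ is a disc. By de Jong and van Straten, Milnor fibres are described by families of holomorphic arrangements. The \emph{type} of a Lefschetz fibration records the homology classes of its vanishing cycles in the page. The main step is a uniqueness statement.

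\begin{theo}\label{unique}
Two allowable Lefschetz fibrations bounding the planar open book of the link of $Z$ are isomorphic if they have the same type.
\end{theo}

This is an isotopy problem for curves with points of arbitrarily high multiplicity (for nodal curves see \cite{Iso26}). We solve it by using both projections of $\Delta\times\pl$. A Riemann--Hilbert problem of the kind studied by Chirka \cite{Ch98} makes the sections into branched covers of $\pl$. We then cut $\pl$ along a circle, over which the sections are easy to describe, and simplify the two halves separately. The sections stop being sections in this process, and Gromov's foliation by holomorphic spheres \cite{Gr85} restores them.

If the fundamental cycle is not reduced, the planar open book used here is not available and we do not prove the statement.

\begin{conj}
Theorems \ref{main} and \ref{equiv} hold for all quotient cusps.
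\end{conj}

The first section determines the possible types. The second section treats arrangements and proves Theorem \ref{unique}. In the last section every type is realized by an explicit smoothing, and the remaining results are deduced.

\section{Quotient cusp singularities}

\subsection{Definitions and general results}
We refer to \cite{NW03} and \cite{Si22} for the following facts. The minimal resolution of $Z$ consists of a chain of rational curves $F_1,\dots,F_\ell$, with $\ell\ge2$ and $F_i^2=-e_i\le-2$, and of four $(-2)$-curves which we call leaves. Two leaves meet $F_1$ and two meet $F_\ell$. The graph determines $Z$. The cover $X\to Z$ is branched along the leaves, and $X$ has cycle
$$(2e_1-2,e_2,\dots,e_{\ell-1},2e_\ell-2,e_{\ell-1},\dots,e_2).$$
The fundamental cycle of $Z$ is reduced if and only if $e_1,e_\ell\ge3$. We assume this from now on.

Let $\Sigma$ be a sphere with holes $a,a',c_1,\dots,c_j,b',b$. Each hole has a \emph{level} $h\in\{1,\dots,\ell\}$. The holes $a,a'$ have level $1$ and $b,b'$ have level $\ell$. There are $e_i-2$ holes $c$ of level $i$ for $1<i<\ell$, and $e_i-3$ for $i=1,\ell$. They are numbered by increasing level. Choose disjoint curves $\mu_1,\dots,\mu_{\ell-1}$, with $\mu_i$ separating the holes of level at most $i$ from the others. The canonical contact structure on the link of $Z$ is supported by the open book with page $\Sigma$ and monodromy
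\begin{equation}\label{phi}
\varphi=(\tau_a\tau_{a'}\tau_b\tau_{b'})^2\prod_k\tau_{c_k}\prod_i\tau_{\mu_i},
\end{equation}
where $\tau$ denotes a positive Dehn twist (\cite{GM13}, \cite{PS23}). The boundaries of $a,a',b,b'$ are meridians of the leaves, and those of the $c_k$ are meridians of the curves $F_i$.

\begin{theo}[Wendl \cite{We10}]\label{wendl}
Every minimal strong filling of a contact manifold supported by a planar open book is deformation equivalent to an allowable Lefschetz fibration over the disc which bounds that open book.
\end{theo}

Here allowable means that the vanishing cycles are nonzero in the homology of the page. An allowable Lefschetz fibration determines its symplectic structure up to deformation (\cite{GS99}, \cite{We10}).

\subsection{On the types of factorizations}
Consider a factorization of $\varphi$ into positive twists along homologically nontrivial curves. Put
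$$I=\{a'<c_1<\dots<c_j<b'\},\qquad n_p=2+\ell-h(p)\quad(p\in I).$$
A curve separating $a$ from $b$ is a \emph{cut}. We label it by the set $T\subset I$ of holes on the side of $a$. Any other curve is a \emph{pin}. We label it by the nonempty set of holes on the side away from $a$ and $b$. The \emph{type} of the factorization is the list of these labels, with repetitions. A cut $T$ \emph{inverts} a pair $p<q$ if $q\in T$ and $p\notin T$.

\begin{lem}\label{rel}
The type of a factorization of $\varphi$ has the following properties.
\begin{itemize}
\item[(T1)] Each $c_k$ lies in one pin, and each of $a',b'$ lies in two pins.
\item[(T2)] There are $\ell+3$ cuts, and $p\in I$ lies in $n_p$ of them.
\item[(T3)] For $p<q$, the number of cuts inverting the pair equals the number of pins containing it.
\end{itemize}
\end{lem}

\begin{proof}
Let $d(p,q)$ be the number of curves separating the holes $p$ and $q$. It depends only on $\varphi$, as one sees by capping off all other holes. The numbers of pins and of cuts containing $p$ are
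$$\tfrac12\big(d(a,p)+d(p,b)-d(a,b)\big),\qquad \tfrac12\big(d(a,b)+d(p,b)-d(a,p)\big).$$
The difference between the two numbers in (T3) is $\frac12\big(d(a,q)+d(p,b)-d(a,b)-d(p,q)\big)$. So it suffices to check the assertions for the factorization \eqref{phi}, where they are clear.
\end{proof}

A list of cuts and pins on any finite ordered set is a \emph{linear type} if it satisfies (T3) and every element lies in exactly one pin. The restriction of a linear type to a subset is linear.

\begin{lem}\label{split}
For a linear type on a set $I$ with at least two elements, there is a partition $I=L\sqcup U$ into nonempty intervals $L<U$ such that one of the following holds.
\begin{itemize}
\item[i.] Every pin lies in $L$ or in $U$, and every cut is contained in $L$ or contains $L$.
\item[ii.] $I$ is a pin, one cut equals $U$, and every other cut is contained in $L$ or contains $L$.
\end{itemize}
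\end{lem}

\begin{proof}
If $p<r<q$, a cut inverting $(p,q)$ inverts $(p,r)$ or $(r,q)$. Hence pins are intervals. If there are several pins, let $L$ be the first. Then (i) follows from (T3).

Otherwise every pair in $I=\{1,\dots,n\}$ is inverted exactly once. Let $T$ be the cut inverting $(1,n)$. Suppose that $p<q$ with $p\in T$ and $q\notin T$, and let $T'$ invert $(p,q)$. The cut inverting $(1,q)$ is not $T$, so it does not invert $(1,p)$. Thus it is $T'$. In the same way $T'$ inverts $(p,n)$. Then $T'$ inverts $(1,n)$, a contradiction. So $T$ is a final segment $U$, and it accounts for all inversions between $U$ and its complement.
\end{proof}

\begin{remark}\label{blocks}
Iterating the lemma divides each pin into nested intervals, which we call \emph{blocks}. Each block with at least two elements is split into a lower and an upper part. The cuts which are not initial segments correspond bijectively to these blocks: the cut of a block consists of its upper part and of all elements preceding the block.

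Call a pair $p<p'$ of consecutive elements of a pin a \emph{joint}. Exactly one block is split at a given joint, and its cut is the one inverting the joint. We say that a cut \emph{descends} at the joint if it contains $p$ but not $p'$. The cut of a block can descend only at joints of strictly larger blocks. It does descend at the joint of the next larger block, if there is one.
\end{remark}

We return to factorizations of $\varphi$.

\begin{defin}
A type is \emph{balanced} if its pins are $\{a',b'\}\cup S_1$ and $\{a',b'\}\cup S_2$, where $S_1<S_2$ is a partition of $\{c_1,\dots,c_j\}$, two of its cuts are $I\setminus\{a'\}$ and $\{b'\}$, and all other cuts contain $a'$ and not $b'$. We allow $S_2$ to be empty, and $S_1$ to be empty if $j=0$.
\end{defin}

\begin{prop}\label{types}
After possibly reversing the chain and exchanging the names of $a,a'$ and of $b,b'$, the type of a factorization of $\varphi$ is either balanced, or a linear type together with the two pins $\{a'\}$ and $\{b'\}$.
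\end{prop}

\begin{proof}
If each of the pairs $\{a,a'\}$ and $\{b,b'\}$ contains a hole to which some curve is parallel, we are in the second case. So assume that no curve is parallel to $a$ or $a'$. Four curves separate $a$ from $a'$: two pins $\pi,\pi'$ containing $a'$, and two cuts $T,T'$ not containing $a'$. None of $\pi\setminus\{a'\}$, $\pi'\setminus\{a'\}$, $T$, $T'$ is empty. By (T3), each $p\ne a'$ lies in as many of $T,T'$ as of $\pi,\pi'$. In particular a hole $c$ lies in at most one of $T,T'$. It follows that
\begin{equation}\label{star}
\text{holes $c\in T$ and $c'\in T'$ lie in the same pin,}
\end{equation}
because one of $T,T'$ inverts this pair.

Suppose that $b'$ lies in neither $\pi$ nor $\pi'$. Then \eqref{star} puts all of $T\cup T'=(\pi\cup\pi')\setminus\{a'\}$ in one pin, which is impossible. Suppose next that $b'\in\pi'\setminus\pi$ and $b'\in T\setminus T'$. A hole $c\in\pi$ shares no pin with $b'$, so it lies in $T$. By \eqref{star}, a hole $c'\in T'$ then lies in $\pi$, and hence in $T$. This is again impossible.

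Therefore $b'$ lies in $\pi,\pi',T$ and $T'$. By (T2) all other cuts contain $a'$ and not $b'$. If $c$ lies in $k$ of the pins $\pi,\pi'$, then (T3) for $(a',c)$ and for $(c,b')$ gives $2-k=k$. Thus there are no other pins, and each $c$ lies in exactly one of $T,T'$. If both pins contain holes $c$, then by \eqref{star} all these holes lie in the same one of $T,T'$. If not, exchange $b$ and $b'$. This exchanges the roles of the two pins and the two cuts, so the same conclusion holds. Finally $S_1$ and $S_2$ are intervals, because the type restricted to the holes $c$ is linear.
\end{proof}

\section{Arrangements of sections}

Let $\Delta$ be the closed unit disc and let $(x,w)$ be coordinates on $\Delta\times\pl$. The discs $\Delta\times\{w\}$ are \emph{horizontal} and the spheres $\{x\}\times\pl$ are \emph{vertical}. Put $A=\{w=0\}$ and $B=\{w=\infty\}$. All surfaces and tangent planes are oriented.

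\begin{defin}\label{conf}
A \emph{configuration} on a finite ordered set $I$ consists of properly embedded discs $C_p\subset\Delta\times\pl$, $p\in I$, and finitely many marked interior points of $A\cup B\cup\bigcup C_p$, subject to two conditions.
\begin{itemize}
\item[i.] Near its boundary $C_p$ is the graph of a function $g_p$, and $0<|g_p|<|g_q|<\infty$ on $\partial\Delta$ for $p<q$.
\item[ii.] All intersections among $A,B$ and the $C_p$ are marked. Each marked point carries a linear complex structure for which the tangent planes of the discs through it are distinct complex lines.
\end{itemize}
It is an \emph{arrangement} if each $C_p$ is the graph of a map $g_p:\Delta\to\pl$ and the vertical plane is complex at the marked points. It is \emph{positive} if every tangent plane of every $C_p$ is horizontal or positively transverse to the horizontal plane, and the horizontal plane is complex at the marked points. An \emph{isotopy} of arrangements is a path of arrangements.
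\end{defin}

By local changes of coordinates and a small perturbation, we may assume that the marked points of an arrangement lie in distinct vertical spheres and that all $g_p$ are holomorphic near these spheres. By a fibrewise isotopy we may also make $|g_p|$ equal to a constant $\rho_p$ on $\partial\Delta$. These normalizations can be made along an isotopy as well. Marked points lying on a single disc move freely on it, so we add or forget them when convenient.

Label a marked point by the set of $p$ such that $C_p$ passes through it. We call the point a \emph{zero} if it lies on $A$, a \emph{pole} if it lies on $B$, and a \emph{pin} otherwise. The type of the arrangement consists of its pins, a cut $T$ for each zero with label $T$, and a cut $T$ for each pole with label $I\setminus T$. If there is a zero over $x_0$, dividing all the $g_p$ by $x-x_0$ turns it into a pole and preserves the type. This operation is invertible and respects isotopies. We can therefore choose freely which cuts are represented by zeros. A type is \emph{rigid} if, after such a choice, any two arrangements of that type are isotopic.

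Given an arrangement without poles, blow up the marked points and remove tubular neighbourhoods of the strict transforms of $A,B$ and the $C_p$. The result is a Lefschetz fibration over $\Delta$ of the same type, and isotopic arrangements give isomorphic fibrations (compare \cite{PS23}). Every allowable fibration with monodromy $\varphi$ arises in this way. Indeed, cap off the holes of the fibres to obtain disjoint sections. In each singular fibre contract the component missing the section $b$, and put the sections $a,b$ at $0,\infty$. By \eqref{phi} the boundary braid is that of suitable multiples of the monomials $x^{n_p}$, so condition (i) can be arranged. Thus Theorem \ref{unique} follows from Proposition \ref{types} once we show that linear and balanced types are rigid.

\subsection{Two foliations}
We use the similarity principle in the following form (see \cite{Ve62}). If $|\db v|\le C|v|$ on $\Delta$, then $v=e^sk$ with $k$ holomorphic and $s$ continuous on $\Delta$ and real on $\partial\Delta$. The next lemma is a boundary value version of Chirka's theorem \cite{Ch98}.

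\begin{lem}\label{leaves}
Let $F(x,u)$ be a smooth function on $\Delta\times\C/2\pi i\mathbb Z$, bounded together with its first derivatives in $u$. For each $c\in\C$ there is a unique solution of
$$\db u=F(x,u),\qquad \re u=\re c\ \text{ on }\partial\Delta,\qquad u(1)=c.$$
The difference $u-c$ is bounded in terms of $\sup|F|$. The graphs of the solutions form a smooth foliation, which depends smoothly on parameters in $F$.
\end{lem}

\begin{proof}
The operator solving $\db u=f$ with $\re u=0$ on $\partial\Delta$ and $u(1)=0$ is bounded from $L^4$ to $W^{1,4}$. Existence and the bound follow from Schauder's fixed point theorem, and solutions are smooth by elliptic regularity.

Let $v$ be the difference of two solutions, or a solution of the linearized equation, with $\re v$ equal to a constant $\kappa$ on $\partial\Delta$. Write $v=e^sk$. Then $\re k=\kappa e^{-s}$ on $\partial\Delta$. If $\kappa\neq0$ then $\re k$ has no zeros, and if $\kappa=0$ then $k$ is constant. So $v$ vanishes identically or nowhere. This gives uniqueness. It also shows that the linearized problem, which has index zero, is invertible. Hence $u$ depends smoothly on $c$, and for each $x$ the map $c\mapsto u(x)$ is a proper injective local diffeomorphism.
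\end{proof}

\begin{cor}\label{monotone}
Every arrangement is isotopic to one with $|g_p|=\rho_p$ on $\partial\Delta$ and with the following property. There is an almost complex structure $J$, standard near $A\cup B$, for which the $C_p$, the horizontal discs and the vertical spheres are all holomorphic.
\end{cor}

\begin{proof}
Normalize the arrangement and choose a smooth compactly supported function $\nu$ on $\Delta\times\C^*$, vanishing near the marked fibres, such that
\begin{equation}\label{nu}
\db g_p=g_p\,\nu(x,g_p)\qquad(p\in I).
\end{equation}
The solutions of this equation are the holomorphic sections for the structure with $(1,0)$-forms $dx$ and $dw-w\nu\,d\bar x$. Apply Lemma \ref{leaves} to $F=\nu(x,e^u)$ and take $e^c$ as the new fibre coordinate. This change is the identity near $A\cup B$ and preserves $|w|$ over $\partial\Delta$. Replacing $F$ by $sF$, $0\le s\le1$, joins it to the identity.
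\end{proof}

We call such an arrangement \emph{monotone}. It is positive, and each $g_p$ is either constant or locally an orientation preserving branched cover. By the argument principle, if $g_p$ has no poles then $|g_p|\le\rho_p$. If it has exactly one pole, then over $\{|w|>\rho_p\}$ the disc $C_p$ is a graph $x=\alpha_p(w)$. The corresponding statements hold for zeros.

If the horizontal discs are $J$-holomorphic, any graph $x=\alpha(w)$ can be made holomorphic by adding to $J$ a tensor which vanishes on horizontal vectors and has horizontal values. The tensor may be supported near the locus where the graph was not holomorphic, and such modifications form a convex set. We call this \emph{adapting} $J$ to the graph. A \emph{horizontal diffeomorphism} is one of the form $(x,w)\mapsto(x'(x,w),w)$ which is the identity near the boundary. These preserve positivity, and they form a contractible group by Smale's theorem \cite{Sm59}.

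\begin{lem}\label{gromov}
\begin{itemize}
\item[i.] Two arrangements joined by a path of positive configurations are isotopic.
\item[ii.] Suppose that the horizontal discs, and the vertical spheres near the boundary, are $J$-holomorphic. Then the $J$-holomorphic spheres in the vertical class foliate $\Delta\times\pl$, and a horizontal diffeomorphism takes them to the vertical spheres. It takes every $J$-holomorphic disc whose boundary is a graph over $\partial\Delta$ to a graph.
\end{itemize}
\end{lem}

\begin{proof}
Put $\omega_K=\omega_\Delta+K\omega_{\pl}$. Let $J$ be tamed by $\omega_K$, with the vertical spheres near the boundary holomorphic. Extend it to a tame structure on $\pl\times\pl$ for which the added vertical spheres are holomorphic. A component of a stable curve in the vertical class has intersection number zero with these spheres, so its class is a positive multiple of the vertical class. Hence there is no bubbling. By \cite{Gr85} and \cite{Mc90}, the spheres in this class form a foliation which varies smoothly with $J$. By positivity of intersections, a holomorphic disc whose boundary is a graph over $\partial\Delta$ meets each leaf once, transversally. In (ii) the structure $J$ is tamed by $\omega_K$ for large $K$, and we define $x'$ by the intersection of a leaf with $A$.

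In (i), for large $K$ all discs along the path are $\omega_K$-symplectic and the linear structures at the marked points are tame. Straighten the discs near the marked points. Choose a path of tame structures $J_t$ making $A$, $B$, the $C_p$ and the vertical spheres near the boundary holomorphic. At $t=0,1$ make all vertical spheres holomorphic. The resulting foliations give a path of sphere bundles over $\Delta$ of which the discs are sections. Trivialize these bundles with $A,B$ at $0,\infty$, starting from the standard trivialization. At $t=1$ the trivialization differs from the standard one by an element of $\pi_2\operatorname{Diff}^+(\pl,0,\infty)=\pi_2(S^1)=0$.
\end{proof}

\subsection{Rigidity of linear types}
Consider a linear type as in Lemma \ref{split}(ii). Represent the cuts contained in $L$ by zeros and all other cuts by poles, and let the arrangement be monotone. Scale $w$ so that $\rho_p<1<\rho_q$ for $p\in L$ and $q\in U$. Put $\Omega=\{|w|\ge1\}\subset\pl$ and $\zeta=1/w$.

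For $q\in U$ the function $g_q$ has no zeros, so $C_q$ lies over $\Omega_q=\{|w|\ge\rho_q\}$. In particular the pin $o=(z,w_0)$ lies over the interior of $\Omega$. For $p\in L$ the function $g_p$ has one pole. So over a neighbourhood of $\Omega$ the discs $C_p$ are graphs $x=\alpha_p(w)$, which meet each other only over $w_0$ and $\infty$. After reparametrizing $w$ near $w_0$ we may assume that $J$ is standard at $o$. Put $\zeta_0=1/w_0$.

\begin{lem}\label{cable}
By a path of positive configurations which moves only the $C_p$ with $p\in L$, one can arrange that over $\Omega$
\begin{equation}\label{pencil}
\alpha_p=z+\delta(\zeta-\zeta_0)(1+t_p\zeta),
\end{equation}
where the constants $t_p$ are distinct and $\delta>0$ is as small as we like.
\end{lem}

\begin{proof}
It suffices to move the graphs over $\Omega$, since the motion extends over an annulus just outside $\Omega$ by isotopy extension. Write $L=\{1,\dots,n\}$ and $Q=\zeta(\zeta-\zeta_0)$.

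\emph{Step 1: bringing the graphs close to $\alpha_1$.} A \emph{web} is a smooth family, for $w\ne w_0,\infty$, of arcs in the interior of $\Delta$ from $\alpha_1(w)$ to $\alpha_2(w),\dots,\alpha_n(w)$, disjoint except at $\alpha_1(w)$. We require that near each of $w_0$ and $\infty$ it be asymptotic to $\alpha_1+Q\cdot\Gamma$ for a fixed system of arcs $\Gamma\subset\C$. We will construct a web over $\Omega$ which avoids all $C_q$ with $q\in U$, and whose limit $\Gamma$ at $o$ avoids their tangent directions. A constant $g_q$ equals $w_0$ and imposes no condition. A nonconstant $g_q$ is a proper branched cover of $\Omega_q$.

Let $\Omega'\subset\Omega$ be a disc with $w_0$ and $\infty$ in its interior. Consider the graphs $\alpha_p$ together with some nonconstant $C_q$ for which $\Omega'$ lies in the interior of $\Omega_q$. Assume that no critical value of the projection of these curves to $\pl$ lies on $\partial\Omega'$. Remove a small tube around $\alpha_1$ and trivialize its boundary by $Q$. The monodromy around $\partial\Omega'$ is then a product $m=m_1\cdots m_r$ of local monodromies in the mapping class group of a punctured annulus.

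Each $m_i$ has a power which is a product of positive twists along disjoint curves. At a branch point of order $k$, the $k$-th power is the twist around the $k$ sheets. At a pole, the monodromy is the twist around the sheets through it. The same holds at $o$ if no $C_q$ is tangent to the horizontal disc there. Otherwise exactly one is tangent, say with $k\geq2$ sheets. Then the $k$-th power consists of $k-1$ twists around the transverse sheets and one twist around all sheets through $o$.

Arcs starting at a point of the inner boundary of the annulus are linearly ordered, and a positive twist moves each arc weakly to the right \cite{HKM07}. An order preserving map with a power having this property has it too. Thus if $m$ fixes the isotopy class of an arc, so does every $m_i$, and the arc can be taken disjoint from the twisting curves of $m_i$. Suppose that $m$ fixes a system of arcs from $\alpha_1$ to the other $\alpha_p$. We then obtain a web avoiding the chosen curves near each critical value. Near $w_0$ and $\infty$ it lies inside the circle surrounding the transverse sheets, so it can be given the required asymptotics. The space of arc systems in a given isotopy class is contractible. Hence the web extends over $\Omega'$, and it may be prescribed over $\partial\Omega'$.

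Apply this first to $\Omega'=\Omega$ with no $C_q$. Both local monodromies are twists parallel to $\partial\Delta$, so a web exists. Now add the nonconstant $C_q$ in increasing order. Suppose we have a web over $\Omega$ which avoids those preceding $q$. Take $\Omega'=\{|w|\ge\rho\}$ with $\rho$ slightly larger than $\rho_q$. Over $\rho_q\le|w|\le\rho$ the curve $C_q$ is close to $\partial\Delta$, so it misses the web. The monodromy around $\partial\Omega'$, with $C_q$ included, therefore fixes the arcs of the web. So the web can be changed over the interior of $\Omega'$ to avoid $C_q$ as well.

Finally slide each $\alpha_p$ along its arc towards $\alpha_1$. The asymptotic condition keeps the tangent planes over $w_0$ and $\infty$ complex and distinct. We end with graphs as $C^1$-close to $\alpha_1$ as we like.

\emph{Step 2: making $\alpha_1$ vertical.} Extend $\alpha_1|_\Omega$ to a graph over $\pl$ and adapt $J$ to it. As $\alpha_1$ is already holomorphic over $\Omega$, this does not change $J$ near the $C_q$. Let $J_t$ be the linear path from the adapted structure back to $J$. By Lemma \ref{gromov}(ii) there is a unique $J_t$-sphere in the vertical class through $o$. It is a graph over $\pl$, and it meets each $C_q$ only at $o$, transversally. These spheres join $\alpha_1$ to the constant $z$, and we carry the nearby graphs along. The functions $(\alpha_p-\alpha_1)/Q$ define a map from the disc $\Omega$ to a configuration space of points in $\C$, so they can be deformed to constants. Adding the small term $\delta(\zeta-\zeta_0)$ gives \eqref{pencil}.
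\end{proof}

\begin{prop}\label{linear}
Every linear type is rigid.
\end{prop}

\begin{proof}
We use induction on $|I|$. A single section without poles has the form $Pe^u$, with $P$ a polynomial and $u$ an arbitrary function, so this case is clear.

In case (i) of Lemma \ref{split}, represent the cuts contained in $L$ by zeros and the others by poles. In a monotone arrangement the sections in $L$ then lie below a circle $|w|=r$, and those in $U$ lie above it. We may multiply the former by an arbitrarily small constant. After that, isotopies of the two subarrangements can be carried out independently, and induction applies.

In case (ii) we first describe a gluing operation. Let $\cH=(h_p)$ be an arrangement on $L$ without poles, holomorphic near its pin $(z,1)$. Let $\cG=(g_q)$ be an arrangement on $U$ without zeros, with the standard complex structure at its pin $(z,w_0)$. For small $\varepsilon\ne0$ put
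\begin{equation}\label{glue}
g_p=\frac{\varepsilon h_p}{x-\xi}\quad(p\in L),\qquad \xi=z-\varepsilon/w_0 .
\end{equation}
These sections can meet $\cG$ only where $x-z=O(\varepsilon)$, and there they are $C^1$-close to a vertical sphere. So they meet $\cG$ only at the pin, and together with $\cG$ they form an arrangement. The construction works in families. Isotopies of $\cH$ and $\cG$ can be normalized so that the two pins stay in a common fibre. Hence, by induction, the isotopy class of the result depends only on the types of $\cH$ and $\cG$. It remains to show that every arrangement of our type is isotopic to one of this form.

Apply Lemma \ref{cable}. For $0<\lambda\le1$ define a positive configuration $\cC_\lambda$ by replacing $g_q$ with $g_q/\lambda$ for $q\in U$, and $\zeta_0$ with $\lambda\zeta_0$ in \eqref{pencil}. The latter change is cut off in an annulus just outside $\Omega$. In the coordinate $\zeta/\lambda$ the graphs \eqref{pencil} stay close to vertical, so no new intersections appear. As $\lambda\to0$, the discs $C_p$ with $p\in L$ converge smoothly to discs $C_p^0$ given over $\Omega$ by $x=z+\delta\zeta(1+t_p\zeta)$. These are simply tangent to each other at $(z,\infty)$.

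Adapt $J$ to the $C^0_p$ and let $\Phi$ be the horizontal diffeomorphism of Lemma \ref{gromov}(ii). After a diffeomorphism of $\Delta$ and a $C^1$-small change, $\Phi$ is holomorphic near $(z,\infty)$. We may also make its first component independent of $w$ near the poles of the $g_q$, since the $C_p^0$ stay away from these points. The $\Phi(C_p^0)$ are graphs with a common simple pole, say over $z'$. Write them as $w=h_p/(x-z')$. Simple tangency means that the $h_p$ have the same nonzero value and distinct derivatives at $z'$. So they form an arrangement on $L$ with a pin over $z'$.

For small $\lambda$ the discs of $\Phi(\cC_\lambda)$ indexed by $L$ are graphs $h_p^\lambda/(x-\xi_\lambda)$, with $h^\lambda_p\to h_p$. Those indexed by $U$ are graphs $g_q^\lambda/\lambda$, where $g_q^\lambda$ converges to $g_q$ reparametrized by $\Phi|_B$. After multiplying $w$ by $\lambda$ we have an arrangement of the form \eqref{glue}, with $\varepsilon\to0$. It is joined to the original arrangement by positive configurations, so Lemma \ref{gromov}(i) completes the proof.
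\end{proof}

\subsection{Rigidity of balanced types}

\begin{prop}\label{two}
A balanced type with $S_2\neq\emptyset$ is rigid.
\end{prop}

\begin{proof}
Put $L=\{a'\}\cup S_1$ and $U=S_2\cup\{b'\}$. Represent the cut $I\setminus\{a'\}$ by a pole of $g_{a'}$, and the cut $\{b'\}$ by a zero of $g_{b'}$. By (T3) every other cut is contained in $L$ or contains $L$. Represent it by a zero if it is contained in $L$, and by a pole otherwise. Apart from pins with one element, the restrictions of the type to $L$ and to $U$ are linear.

Again there is a gluing operation. Fix interior points $z_1\ne z_2$ of $\Delta$. Let $\cH=(h_p)$ be an arrangement on $L$ of the restricted type, with its pin over $z_1$ and the pole of $h_{a'}$ over $z_2$. Let $\cG=(g_q)$ be one on $U$, with its pin over $z_2$ and the zero of $g_{b'}$ over $z_1$. Take the union of $\varepsilon\cH$ and $\cG$. Near $z_2$ translate the graph of $\varepsilon h_{a'}$ by $O(\varepsilon)$ in the $x$-direction, so that it passes through the pin of $\cG$. Near $z_1$ translate the graph of $g_{b'}$ so that it passes through the pin of $\varepsilon\cH$. Adjust both locally to have complex tangent planes at these pins. They are almost vertical there, so for small $\varepsilon$ we obtain an arrangement $\cH\star\cG$ of the given type. The stabilizer of $z_1$ and $z_2$ in $\operatorname{Diff}^+(\Delta)$ is connected. Hence, by Proposition \ref{linear}, the isotopy class of $\cH\star\cG$ does not depend on $\cH$ or $\cG$.

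Now take any monotone arrangement of the given type. After a radial change of $w$ we have $\rho_p<\frac12$ for $p\in L$ and $\rho_q>2$ for $q\in U$. The sections in $S_1$ lie in $|w|<\frac12$, and hence so does the first pin. The sections in $S_2$ and the second pin lie in $|w|>2$. Over $|w|\ge\frac12$ the disc $C_{a'}$ is a graph $x=\alpha(w)$, and over $|w|\le2$ the disc $C_{b'}$ is a graph $x=\beta(w)$.

We claim that $\alpha-\beta$ has winding number zero on $|w|=1$. Extend $\alpha$ from $|w|\ge1$ to a graph over $\pl$. This sphere has intersection number one with $C_{b'}$, and the second pin already contributes one. So the intersections over $|w|\le1$ add up to zero, as claimed.

It follows that $\beta$ extends from $|w|\le1$ to a graph $\hat\beta$ over $\pl$ which misses $\alpha$ over $|w|\ge1$. Forget the sections in $U$, adapt $J$ to $\hat\beta$, and apply Lemma \ref{gromov}(ii). We get a horizontal diffeomorphism $\Phi_1$ which takes the sections in $L$ to a positive arrangement $\cH$, and $\hat\beta$ to the vertical sphere through its pin. Symmetrically we get $\Phi_2$ and a positive arrangement $\cG$ on $U$. Composing with diffeomorphisms of $\Delta$, we put the pins, the pole and the zero over $z_1,z_2$ as above. By Smale's theorem there is a horizontal diffeomorphism equal to $\Phi_1$ over $|w|\le\frac12$ and to $\Phi_2$ over $|w|\ge2$. Apply it, and then apply a radial change of $w$ which is multiplication by $\varepsilon$ on the first disc and the identity on the second.

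The resulting configuration $\cC$ consists of $\varepsilon\cH$ and $\{x=z_1\}$ over $|w|\le\varepsilon/2$, and of $\cG$ and $\{x=z_2\}$ over $|w|\ge2$. After a small deformation which makes the two almost vertical pieces vertical, the positive configuration $\cH\star\cG$ has the same description. Over the remaining annulus each configuration is a pair of disjoint graphs, that is, a map to the space of ordered pairs of distinct points of $\Delta$. This space is homotopy equivalent to a circle. So the two maps differ, up to homotopy relative to the boundary, by an integer.

Apply to $\cC$ a horizontal isotopy which is trivial over the lower disc and which, over the upper disc, runs from the identity to a Dehn twist supported very near $\partial\Delta$. This changes the integer by $\pm1$. It replaces $\cG$ by its image under the twist, which does not affect $\cH\star\cG$ over the annulus. Thus we can make the integer vanish. Our arrangement is then joined to some $\cH\star\cG$ by positive configurations, and Lemma \ref{gromov}(i) applies.
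\end{proof}

\begin{prop}\label{one}
A balanced type with $S_2=\emptyset$ is rigid.
\end{prop}

\begin{proof}
Represent $I\setminus\{a'\}$ by a pole of $g_{a'}$ and all other cuts by zeros. Take two arrangements of this type. Remove $C_{a'}$ and its double point with $C_{b'}$ from each, but keep all zeros marked. By Proposition \ref{linear} the remainders are joined by a normalized isotopy with parameter $t$. Choose $\nu_t$ as in \eqref{nu} along this isotopy, in such a way that at $t=0,1$ the equation is also satisfied by $g_{a'}$. We have to carry $g_{a'}$ along. We omit $t$ from the notation.

Let $P$ be the Blaschke product vanishing at the zeros whose label contains $a'$, and let $B_\xi$ be the Blaschke factor vanishing at $\xi$. Consider the solutions $f=Pe^u/B_\xi$ of $\db f=f\nu(x,f)$ with constant modulus $R$ on $\partial\Delta$. They are described by Lemma \ref{leaves}. Let $\rho$ be the least of the $\rho_q$ with $q\neq a'$. If $R<\rho$ and $\xi$ is not under a marked point, then $f$ meets $g_q$ in $N_q+1$ points counted with positive multiplicities, where $N_q$ is the number of zeros of $g_q$.

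If $j=0$, then $f$ meets $g_{b'}$ twice, and the pairs $(\xi,f)$ with $R<\rho$ form a connected family. So $g_{a'}$ can be carried along. A small perturbation keeps the two intersection points apart.

Let $j\ge1$, and let $o=(z,w_0)$ be the pin $I$. For $\xi\ne z$ there is a unique solution $f_\xi$ through $o$. Its boundary modulus $R(\xi)$ is smooth in $\xi$, because $\nu$ vanishes near $B$ and near the marked fibres. Every zero of $g_c$, for $c\in S_1$, is a zero of $P$. So if $R(\xi)<\rho$ and $\xi$ is general, $f_\xi$ meets $g_c$ only at these zeros and at $o$, and it meets $g_{b'}$ at $o$ and at one more point. A small perturbation keeps this point away from $o$, and we get an arrangement of the given type. By the bound in Lemma \ref{leaves}, $R(\xi)\to0$ as $\xi\to z$, uniformly in $t$. It therefore suffices to show that the set $\{R<\rho\}$ is connected.

The function $R$ has no critical points. The derivative $v$ of $\log f_\xi$ in a direction $\dot\xi$ has a simple pole at $\xi$ with residue $\dot\xi$, vanishes at $z$, and satisfies $|\db v|\le C|v|$ away from $\xi$. At a critical point $\re v=0$ on $\partial\Delta$ for every $\dot\xi$, and we can choose $\dot\xi\neq0$ so that $v(1)=0$. Write $v=e^sk$. Then $k$ extends by reflection to a rational function of degree two. But it vanishes at $z$, $1/\bar z$ and $1$, which is absurd.

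Next, $R$ cannot stay below a number $R_0<\rho$ along a sequence $\xi\to\partial\Delta$. Otherwise $B_\xi$ would tend to a constant along a subsequence, and the functions $u$ would be bounded in $W^{1,4}$. In the limit we would get a solution $Pe^u$ through $o$, without a pole and with $R<\rho$. Its intersection number with $g_{c_1}$ is $N_{c_1}$, but it meets $g_{c_1}$ at $N_{c_1}$ zeros and at $o$.

Hence a component of $\{R<\rho\}$ not adjacent to $z$ would contain a minimum of $R$. So there is only one component.
\end{proof}

Propositions \ref{types}, \ref{linear}, \ref{two} and \ref{one} together prove Theorem \ref{unique}.

\section{Deformation theory}

\subsection{Smoothings of a given type}
Consider the plane curve germ with branches $w=0$ and $w=\gamma_px^{n_p}$, $p\in I$, where the $\gamma_p$ are nonzero and the branches are distinct. Give the branches $w=0$ and $a'$ the weight $\ell+3$, the branch $c_k$ the weight $n_{c_k}+1$, and $b'$ the weight $4$. Blow up until each branch has passed through as many centres as its weight. The exceptional curves other than the last $(-1)$-curves form the resolution graph of $Z$, so they contract to $Z$.

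A \emph{picture deformation} is a holomorphic family of branches $w=0$ and $w=g_p(x,t)$ deforming this germ, with marked points tending to the origin, subject to the following condition. For $t\neq0$ the branches are pairwise transverse, all their intersections are marked, and the number of marked points on each branch is its weight. By de Jong and van Straten \cite{dJvS98}, a picture deformation gives a smoothing $\mathcal Z$ of $Z$. Its total space is a neighbourhood of the singular point in a modification of $(x,w,t)$-space. Its Milnor fibre is the complement of the strict transforms of the branches in the blowup of a ball at the marked points. The Stein structure of the Milnor fibre is supported, up to deformation, by the Lefschetz fibration $x$ \cite[\S3]{PS23}. Sections with equal $n_p$ can be reordered over the boundary by a fibrewise isotopy. So this fibration comes from an arrangement in the sense of Definition \ref{conf}.

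\begin{prop}\label{real}
Every type satisfying \textup{(T1)--(T3)} and the conclusion of Proposition \ref{types} is the type of a picture deformation.
\end{prop}

\begin{proof}
We look for a family of the form
$$g_p=\gamma_p(t)\prod_{T\ni p}\big(x-x_T(t)\big),$$
where $T$ runs over the cuts, such that the sections in each pin $S$ agree over a point $z_S(t)$. We need the $x_T$ and $z_S$ to be distinct for $t\ne0$ and to tend to $0$. We also need the $\gamma_p$ to be units, with $\gamma_p(0)\ne\gamma_q(0)$ when $p\neq q$ and $n_p=n_q$. This is enough. For $p<q$ the branches have intersection number $n_q$, and by (T3) they have $n_q$ prescribed common points. So these are transverse and there are no others. Pins with one element can be added anywhere.

\emph{Linear types.} We use Remark \ref{blocks}. Put $m_T=1$ if $T$ is an initial segment. If $T$ inverts a joint, put
\begin{equation}\label{exp}
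m_T=\sum m_{T'},
\end{equation}
where $T'$ runs over the cuts descending at that joint. This defines $m_T$ by induction on the size of the block. The sum is nonempty, because $n_p$ is nonincreasing in $p$. Choose general constants $\lambda$, and put $z_S=\lambda_St$. Put $x_T=\lambda_Tt$ for initial segments, and $x_T=z_S+\lambda_Tt^{m_T}$ for the cuts of blocks in $S$. By \eqref{exp}, the order in $t$ of $\prod_{T\ni p}(z_S-x_T)$ is the same for all $p\in S$. So there are units $\gamma_p$ for which the $g_p(z_S)$ agree. Within a pin, each ratio $\gamma_p(0)/\gamma_q(0)$ is a nonconstant function of the $\lambda$. Different pins can be scaled independently. So the $\gamma_p(0)$ can be made distinct.

\emph{Balanced types with $S_2=\emptyset$.} Let $j\geq1$. Treat $(a',c_1)$ and $(c_j,b')$ as further joints of the pin $I$. They are inverted by $I\setminus\{a'\}$ and $\{b'\}$, and these two cuts descend nowhere. So the same construction applies. The sections $a'$ and $b'$ have one further intersection, which is the second pin. It differs from the first pin, since the logarithmic derivatives of $g_{a'}$ and $g_{b'}$ at $z_I$ are different for general $\lambda$. If $j=0$, take $x_T=\lambda_Tt$ for all $T$ and $\gamma_p=1$. As $n_{a'}>2$, the two intersections are asymptotic to the two zeros of $g_{b'}$, so they are distinct.

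\emph{Balanced types with $S_2\ne\emptyset$.} Let $L,U$ be as in Proposition \ref{two}. Each cut other than $L$ separates a joint of exactly one of $L$ and $U$. Define exponents by \eqref{exp} on $L$ and on $U$ separately. Multiply the two systems by positive integers so that $I\setminus\{a'\}$ and $\{b'\}$ get the same exponent $N$. Give the cuts equal to $L$ the exponent $1$. By Remark \ref{blocks} all exponents are at most $N$. For the cuts containing $a'$ put
$$x_T=\lambda_Tt^{m_T},\qquad F(x)=\prod_{T\ni a'}(x-x_T),$$
and let $z_1=0$ and $z_2=t^N$. The cuts descending at $(a',c_1)$ and those descending at $(c_j,b')$ form disjoint sets, and each set has total exponent $N$. Hence $F(z_1)$ and $F(z_2)$ are divisible by $t^{2N}$. For a small constant $\kappa\neq0$ put
$$g_{a'}=\kappa F,\qquad g_{b'}=x(x-t^N)+\kappa F(z_1)\Big(1-\frac{x}{t^N}\Big)+\kappa F(z_2)\frac{x}{t^N}.$$
These two sections agree, and are nonzero, over $z_1$ and $z_2$. Substituting $x=t^Ns$ gives $g_{b'}=t^{2N}\big(s(s-1)+O(\kappa)\big)$. So its roots are holomorphic in $t$. Let $x_{I\setminus\{a'\}}$ be the root $t^N(1+O(\kappa))$, and let $x_{\{b'\}}$ be the root $t^NO(\kappa)$. Now $z_1-x_T$ has order $m_T$ for every cut separating a joint of $L$, and $z_2-x_T$ has order $m_T$ for every cut separating a joint of $U$. So there are units $\gamma_c$ making the sections in $S_i$ pass through the common point of $a'$ and $b'$ over $z_i$. For general $\lambda$ and small $\kappa$ all the points are distinct. So are the $\gamma_p(0)$: within $L$ or $U$ this is seen as before, and those in $L$ are $O(\kappa)$ while those in $U$ are not.
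\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{wendl} the filling is deformation equivalent to an allowable Lefschetz fibration with monodromy $\varphi$. By Propositions \ref{types} and \ref{real} there is a Milnor fibre of $Z$ whose Lefschetz fibration has the same type. By Theorem \ref{unique} the two fibrations are isomorphic.
\end{proof}

\begin{lem}\label{qg}
The smoothing $\mathcal Z$ given by a picture deformation of balanced type is the quotient of a $\zz$-equivariant smoothing of $X$. On a page, the double cover of the Milnor fibre has nontrivial monodromy exactly around $a,a',b,b'$.
\end{lem}

\begin{proof}
Consider the relative bicanonical form
$$\sigma=\frac{(dx\wedge dw)^{\otimes2}}{w\,(w-g_{a'})(w-g_{b'})}.$$
In a balanced type exactly two of the three polar curves pass through each marked point. So for $t\ne0$ the pullback of $\sigma$ has order zero along every exceptional curve, and it has no zeros or poles on the Milnor fibre. Its divisor on $\mathcal Z$ is therefore a multiple of the central fibre, and $2K_{\mathcal Z}$ is Cartier. Since $Z$ is log canonical, $\mathcal Z$ is log terminal and its index one cover is Cohen--Macaulay (see \cite[\S5]{KSB88}). So the central fibre of this cover is normal, and it is $X$. On the Milnor fibre the cover is given by $\sqrt\sigma$, which has the stated monodromy.
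\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
The quotient $W$ of $V$ is a strong filling of the link of $Z$. It is minimal, because an exceptional sphere would lift to $V$. Present it as a Lefschetz fibration with monodromy $\varphi$. On a page, the cover $V\to W$ has nontrivial monodromy exactly around $a,a',b,b'$. Vanishing cycles are null-homotopic in $W$, so none is parallel to one of these four holes. By Proposition \ref{types} the type is balanced. Hence $W$ is deformation equivalent to the Milnor fibre of a smoothing as in Lemma \ref{qg}. The fundamental group of a page surjects onto that of $W$, so the two double covers agree, and the deformation lifts to them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
The involution acts freely on the Milnor fibre of an equivariant smoothing \cite[Lemma 2.2]{PSa}, so such a smoothing gives fillings as in (i) and (ii). Assume (ii). Blow down the exceptional spheres in the quotient, and their lifts. The proof of Theorem \ref{equiv} then produces an equivariant smoothing.

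Assume (i). The filling is then minimal, so it is a Lefschetz fibration with monodromy $\varphi$. Draw the page in the plane with $b$ as its outer boundary. Let $M$ be the incidence matrix whose rows are the other holes and whose columns are the vanishing cycles. The first Chern class is represented by the cocycle of rotation numbers, which takes the value $1$ on each vanishing cycle. So it is torsion exactly when $M^{T}r=(1,\dots,1)^T$ has a rational solution $r$. Such a solution satisfies $MM^Tr=\operatorname{diag}(MM^T)$. The matrix $MM^T$ is determined by the numbers $d(p,q)$, so it can be computed from \eqref{phi}, and it is nonsingular. One checks on \eqref{phi} that the solution is $\frac12$ at $a,a',b'$ and $0$ elsewhere. Thus every vanishing cycle encloses exactly two of $a,a',b'$, and none is parallel to $a,a',b$ or $b'$. The type is balanced by Proposition \ref{types}, and Proposition \ref{real} and Lemma \ref{qg} give an equivariant smoothing.
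\end{proof}

\end{document}
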